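\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Ric{\operatorname{Ric}}
\def\Vol{\operatorname{Vol}}
\def\Hess{\operatorname{Hess}}
\def\div{\operatorname{div}}
\def\ep{\varepsilon}

\begin{document}

\title[Area-minimizing hypersurfaces without curvature decay]{Area-minimizing hypersurfaces and non-radial Ricci curvature without curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Jost and Xin proved that a complete $(n+1)$-manifold with non-negative Ricci curvature, Euclidean volume growth and quadratic curvature decay has no area-minimizing hypersurface if its non-radial Ricci curvature is at least $\kappa'r^{-2}$ with $\kappa'>(n-2)^2/4$. We remove the curvature decay, and we require only that the volume growth exponent be $n+1$. For every $n\ge3$ we construct examples showing that no smaller exponent suffices. We also strengthen the corresponding theorem for stable minimal hypersurfaces.
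\end{abstract}

\maketitle

\section{Introduction}

The solution of the Bernstein problem \cite{Si,BDG} shows that complete area-minimizing hypersurfaces of $\R^{n+1}$ must be flat precisely when $n\le6$. In a curved manifold the first question is whether such hypersurfaces exist at all. Positive Ricci curvature tends to destabilize them, while rapid volume growth works in their favor.

In dimension three, positive Ricci curvature excludes them \cite{FS}. In higher dimensions it does not \cite{N}. Anderson \cite{An} proved non-existence under non-negative sectional curvature and small diameter growth, and Morgan \cite{Mf} determined the round cones in which a hyperplane through the vertex is minimizing. The sharp general result is due to Ding, Jost and Xin \cite{DJX}. Let $N^{n+1}$ be complete, let $r$ be the distance from a point $p$, and put $B_R=\{r<R\}$. Their hypotheses are

\smallskip
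\noindent C1) $\Ric\ge0$;\\
C2) $\Vol(B_R)\ge cR^{n+1}$ for some $c>0$;\\
C3) $|\mathrm{Rm}|\le Cr^{-2}$;
\smallskip

\noindent and, for large $r$ and off the cut locus of $p$, the non-radial bound
\begin{equation}\label{NR}
\Ric(\xi,\xi)\ge\frac{\kappa'}{r^2}|\xi|^2\quad\text{for }\xi\perp\nabla r,\qquad\text{where }\kappa'>\kappa_*:=\frac{(n-2)^2}{4}.
\end{equation}
They conclude that $N$ has no complete stable minimal hypersurface of at most Euclidean volume growth and no area-minimizing hypersurface \cite[Theorem 5.5, Corollary 5.6]{DJX}. They also show that $\kappa_*$ cannot be lowered. Their proof passes to a tangent cone at infinity, and C3) makes the convergence $C^{1,\alpha}$.

Minimizers have since been studied under a Ricci bound alone. Ding \cite{D} and Mondino--Semola \cite{MS} developed their convergence and regularity theory, and \cite{D} extends Anderson's theorem to $\Ric\ge0$. Fiorani--Mondino--Semola \cite{FMS} obtained minimizing blow-down cones under C1) and C2). There are rigidity theorems under slow volume growth \cite{CuM} and, for stable hypersurfaces, in positively curved four-manifolds \cite{CLS,HW}. To our knowledge, non-existence under \eqref{NR} in general dimension has so far needed all of C1)--C3).

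We determine which of these conditions are needed. Our main result, Theorem \ref{main}, says that if $N$ satisfies only C1) and \eqref{NR} and contains an area-minimizing hypersurface, then
\[
\Vol(B_R)\le CR^{\,n+1-\delta}\quad(R\ge1),\qquad\delta=\delta(n,\kappa')>0.
\]
So in the non-existence theorem C3) can be deleted, and C2) can be weakened to
\begin{equation}\label{growth}
\limsup_{R\to\infty}\frac{\log\Vol(B_R)}{\log R}=n+1,
\end{equation}
which allows collapse at infinity. It is then natural to expect that no volume condition is needed. This is false. For every $n\ge3$ and every small $\delta>0$, Theorem \ref{example} gives a metric on $\R^{n+1}$ with C1), \eqref{NR} and $\Vol(B_R)\asymp R^{n+1-\delta}$ which contains a smooth area-minimizing hypersurface. Thus the exponent in \eqref{growth} is optimal.

Both theorems turn on the mixed terms $\Ric(\xi,\nabla r)$, about which \eqref{NR} says nothing. Without C3) we have no bound for them on a given hypersurface. We therefore replace the second variation by a comparison at a fixed positive distance, which sees the curvature of a whole tube. Near-maximal volume growth makes the radial Ricci curvature small in most of that tube. In the examples, the hypersurface oscillates about a radial one so that the mixed terms stabilize it.

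For stable hypersurfaces we prove two further results in Theorem \ref{stable}. If \eqref{NR} holds in the form $\Ric\ge\kappa'r^{-2}(g-dr^2)$, then both C2) and C3) can be deleted, and $\kappa'$ can be replaced by $\kappa_*+c/\log r$ for any $c>0$. Under the original hypotheses of \cite{DJX}, non-existence extends from Euclidean volume growth of the hypersurface to growth $o(R^{n+\delta})$ for some $\delta>0$. We do not decide whether C3) can be deleted for merely stable hypersurfaces when only \eqref{NR} is assumed.

\section{Preliminaries}

Throughout, $N$ is complete, connected and non-compact, of dimension $n+1\ge3$, with $\Ric\ge0$. An \emph{area-minimizing hypersurface} is a non-empty boundary $M=\partial E$, where $E$ minimizes perimeter under compactly supported changes; for currents see Remark \ref{currents}. We take $E$ open and $M$ equal to the support of the perimeter measure $\mu=\mathcal H^n\llcorner M$. The singular set of $M$ has dimension at most $n-7$, and a point with a tangent cone contained in a half-space is regular \cite[\S\S36--37]{S}. In particular, a point of $M$ nearest to a point of $N\setminus M$ is regular.

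Let $d$ be the signed distance from $M$, negative in $E$. For regular $x$ let $\gamma_x(\tau)=\exp_x(\tau\nu)$, where $\nu$ is the outer normal. Let $J(x,\tau)$ be the Jacobian of $(x,\tau)\mapsto\gamma_x(\tau)$ between the two cut times, and $0$ otherwise. Then
\begin{equation}\label{tube}
\int_NF=\int_M\int_\R F(\gamma_x(\tau))J(x,\tau)\,d\tau\,d\mu(x).
\end{equation}
We have $J(x,0)=1$, $\partial_\tau J(x,0)=0$ and $\partial_\tau^2\log J\le-\Ric(\gamma_x',\gamma_x')$, see \cite{HK}. Hence $J\le1$, $J$ is non-increasing as $\tau$ moves away from $0$, and
\begin{equation}\label{HK}
J(x,T)\le\exp\Big(-\int_0^T(T-\tau)\Ric(\gamma_x',\gamma_x')\,d\tau\Big)\qquad(T\ge0).
\end{equation}
If $M$ meets $B_{s/4}$, then, as in \cite{D},
\begin{equation}\label{area}
\Vol(B_{s/4})\le s\,\mu(B_s)\le(n+1)\Vol(B_s).
\end{equation}
The first inequality follows from \eqref{tube}, since each point of $B_{s/4}$ is within $s/2$ of $M$. It holds for every properly immersed minimal hypersurface. The second follows by comparing $E$ with $E\setminus B_s$ and using the Bishop--Gromov inequality.

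The next lemma is our substitute for the stability inequality. Its constants do not depend on $N$ or $M$.

\begin{lemma}\label{second}
Let $\phi\ge0$ be smooth on $[0,\infty)$ and supported in $[0,R]$. There are $s_0,C>0$, depending only on $\phi$, such that for $|s|\le s_0$
\[
\int_M\big(1-J(x,s\phi(r(x)))\big)\,d\mu\le\frac{s^2}2\int_M\phi'(r)^2\,d\mu+C|s|^3\mu(B_R).
\]
\end{lemma}

\begin{proof}
By symmetry let $s>0$. Put $L=1+\max|\phi'|$, $O=\{\phi(r)>0\}$, and $q=d/\phi(r)$ on $O$. Comparing $E$ with $\{d<\sigma\phi(r)\}$ gives $\mu(O)\le\mathcal H^n(\{q=\sigma\})$.

For $0<\sigma\le1/(2L)$, the equation $\tau=\sigma\phi(r(\gamma_x(\tau)))$ has a unique solution $\tau_\sigma(x)$ by the contraction principle. It is zero if $x\notin O$. If $x\in O$, it is increasing and bi-Lipschitz in $\sigma$, and
\[
\frac{\sigma\phi(r(x))}{1+\sigma L}\le\tau_\sigma(x)\le C\sigma.
\]
Since $\phi\nabla q=\nabla d-q\phi'\nabla r$, at a point $\gamma_x(\tau_\sigma)$ where $d$ and $r$ are differentiable we have
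\[
\frac{|\nabla q|}{\partial_\tau q}\le\Big(1+\frac{\sigma^2\phi'^2}{(1-\sigma L)^2}\Big)^{1/2}\le1+\frac{\sigma^2}2\phi'(r(x))^2+C\sigma^3.
\]
For an interval $S\subset(0,1/(2L))$, compute $\int_{\{q\in S\}}|\nabla q|$ once by the coarea formula, and once by \eqref{tube} with the substitution $\tau=\tau_\sigma(x)$. It follows that for almost every $\sigma$
\[
\mu(O)\le\mathcal H^n(\{q=\sigma\})\le\int_O\Big(J(x,\tau_\sigma)+\frac{\sigma^2}2\phi'(r)^2+C\sigma^3\Big)d\mu.
\]
Choose such a $\sigma$ with $s\le\sigma/(1+\sigma L)$ and $\sigma\le s+Cs^2$, and use the monotonicity of $J$.
\end{proof}

Our examples are warped products. Put $m=n-1$ and $t=\log r$, where $r$ is now a coordinate, and consider
\begin{equation}\label{metric}
g=g_B+f^2g_{S^m},\qquad g_B=dr^2+r^2e^{-2w}(dy+b\,dt)^2,
\end{equation}
with $w,b,f$ functions of $(t,y)$. The Ricci tensor is block diagonal. If $K_B$ is the curvature of the base, its base and fiber blocks are
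\begin{equation}\label{blocks}
K_Bg_B-m\frac{\Hess_Bf}f,\qquad\Big((m-1)\big(f^{-2}-|\nabla\log f|^2\big)-\frac{\Delta_Bf}f\Big)g.
\end{equation}
Let $D=\partial_t-b\partial_y$. Then $e_0=r^{-1}D=\nabla r$ and $e_1=r^{-1}e^w\partial_y$ are orthonormal. Put
\[
a_1=-Dw-b_y,\qquad a_2=D\log(f/r),\qquad P=e^w\partial_y\log f.
\]
The eigenvalues of $\Hess r$ along $e_1$ and along the fiber are $(1+a_1)/r$ and $(1+a_2)/r$. For $R_{ij}=r^2\Ric(e_i,e_j)$ we obtain
\begin{equation}\label{Rij}
\begin{aligned}
R_{00}&=-(D+1)(a_1+ma_2)-a_1^2-ma_2^2,\\
R_{01}&=-m\big(e^w\partial_ya_2+(a_2-a_1)P\big),\\
R_{11}&=-Da_1-a_1-a_1^2-m\big(e^w\partial_yP+P^2+(1+a_1)(1+a_2)\big).
\end{aligned}
\end{equation}
Moreover, for functions $Z_0,Z_1$ of $(t,y)$,
\begin{equation}\label{div}
r\div(Z_0e_0+Z_1e_1)=DZ_0+(n+a_1+ma_2)Z_0+e^w\partial_yZ_1+mPZ_1.
\end{equation}

\section{Area-minimizing hypersurfaces above the borderline}

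Let $n\ge3$ and $\Lambda>0$. Put $\alpha=n/2$, so that $\kappa_*=\alpha^2-m=(\alpha-1)^2$. Since $n\ge3$, we can fix $k_0,k>0$ with
\[
1<\alpha^2/m<k_0^2<k^2<\alpha.
\]
On $I=[-\frac\pi{2k},\frac\pi{2k}]$ define
\[
W=(\cos k_0y)^{\alpha^2/k_0^2}>0,\qquad h=-\frac{W'}W=\frac{\alpha^2}{k_0}\tan k_0y.
\]
We first study \eqref{metric} for $(t,y)\in\R\times I$ with the warping function
\[
f_0=c_0\,r\,\big(r^{-\delta}We^w\big)^{1/m},\qquad\delta=\ep^2.
\]
The slowly shrinking fiber produces radial Ricci curvature, a device that goes back to \cite{N}. The constant $c_0>0$ will be chosen last. It does not enter \eqref{Rij} or \eqref{div}, because
\begin{equation}\label{aP}
ma_2=-\delta+bh+Dw,\qquad mP=e^w(w_y-h),\qquad a_1+ma_2=-\delta-\frac{(bW)_y}W.
\end{equation}
When $w=b=\delta=0$ we have
\begin{equation}\label{R0}
R_{11}=h'-\frac{h^2}m-m=\kappa_*+\alpha^2\Big(1-\frac{\alpha^2}{mk_0^2}\Big)\tan^2k_0y.
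\end{equation}

A dot denotes $\partial_t$. Put $v=\Omega^{-1}\cos\Omega t$, $\sigma=-\dot v=\sin\Omega t$, and
\[
\Gamma=2\sigma(\ddot\sigma+n\dot\sigma+\alpha^2\sigma)+\frac nm(\dot\sigma+\sigma)^2.
\]
The mean value of $\Gamma$ is $-\frac{n-2}{2m}\Omega^2+\alpha^2+\frac n{2m}$. As $n\ge3$, we can fix $\Omega$ so that
\begin{equation}\label{mean}
\text{the mean value of }\Gamma\text{ is }-(\Lambda+\alpha+2).
\end{equation}
Below, \emph{periodic} means smooth and $2\pi/\Omega$-periodic in $t$.

Let $\chi$ be an even cut-off function, supported in $(-1,1)$ and equal to $1$ near $0$. Let $0<\ell<\pi/(4k)$, and let $j$ be a smooth odd function on $I$ vanishing near $\partial I$. Both will be chosen in Lemma \ref{ricci}. With $z=y-\ep v(t)$ set
\begin{equation}\label{bw}
b=\ep^2j(y),\qquad w=\chi(y/\ell)\big(\beta_1(t,\ep)z+\ep^2\beta_2(t)z^2+\ep\beta_3(t)z^3\big).
\end{equation}
Error terms may depend on all choices except $\ep$ and $c_0$. We shall use the following consequence of compactness twice.
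\begin{itemize}
\item[$(*)$] Let $F(t,y,\ep)$ be periodic, positive for $\ep=0$ and $y\in I\setminus\{0\}$, and equal to $cz^2+\ep^2+O(z^4+\ep^4)$ with $c>0$. Then $F>0$ on $\R\times I$ for all small $\ep>0$.
\end{itemize}

\begin{lemma}\label{minimal}
There are periodic $\beta_1,\beta_2,\beta_3$, with $\beta_1$ odd in $\ep$, such that for small $\ep>0$ the hypersurface $\Sigma=\{z=0\}$ is minimal and
\[
R_{11}\ge\kappa_*+(\Lambda+1)\ep^2,\qquad R_{11}|_\Sigma=\kappa_*+(\Lambda+2)\ep^2+O(\ep^4).
\]
The functions $\partial_\ep\beta_1(\cdot,0)$ and $\beta_3$ do not depend on $\ell$ or $j$.
\end{lemma}

\begin{proof}
The level sets of $z$ have unit normal
\[
\nu=\frac{se_0+e_1}{\sqrt{1+s^2}},\qquad s=-(\ep\dot v+b)e^{-w}.
\]
Along $\Sigma$ we have $w=0$ and $dw=\beta_1dz$. By \eqref{div} and \eqref{aP}, $r\div\nu|_\Sigma$ is therefore an affine function of the value $\beta_1$, and does not involve $\beta_2,\beta_3$. It is odd in $(\ep,\beta_1)$, with linear part $\beta_1-\ep(\ddot v+n\dot v+\alpha^2v)$. So minimality determines $\beta_1$, which is odd in $\ep$, and
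\begin{equation}\label{beta}
\beta_1=\ep(\ddot v+n\dot v+\alpha^2v)+O(\ep^3).
\end{equation}

The family of metrics is now invariant under $(y,\ep)\mapsto(-y,-\ep)$, so $R_{11}$ is even in $(z,\ep)$. The last two terms of $w$ have degree four in $(z,\ep)$. They enter the quadratic part of $R_{11}$ only through $-w_{yy}$. By \eqref{R0},
\[
R_{11}=\kappa_*+cz^2+(F_1-6\beta_3)\ep z+(F_2-2\beta_2)\ep^2+O(z^4+\ep^4),
\]
where $c>0$, and $F_1(t),F_2(t)$ are periodic and independent of $\beta_2,\beta_3$. Since $b=O(\ep^2)$ and $\chi=1$ near $0$, the function $F_1$ is also independent of $\ell,j$. Take $6\beta_3=F_1$ and $2\beta_2=F_2-\Lambda-2$, and apply $(*)$ to $R_{11}-\kappa_*-(\Lambda+1)\ep^2$.
\end{proof}

The barrier in the next lemma is modeled on the one in \cite[Theorem 3.2]{DJX}.

\begin{lemma}\label{barrier}
For small $\ep>0$ there is a periodic function $U(t,y)$, equal to $k^{-1}\sin ky$ for $|y|\ge\ell$, such that $u=r^\alpha U$ has no critical points and $Z=\nabla u/|\nabla u|$ satisfies $u\div Z>0$ wherever $u\ne0$.
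\end{lemma}

\begin{proof}
We first find a strict supersolution of the Jacobi operator $\mathcal L=\Delta_\Sigma+|A|^2+\Ric(\nu,\nu)$. By \eqref{Rij}, \eqref{aP} and \eqref{beta}, the quantities $a_1,a_2,R_{00}$ are $O(\ep^2)$ along $\Sigma$, and up to $O(\ep^3)$
\[
s=\ep\sigma,\qquad mP=-\ep(\dot\sigma+n\sigma),\qquad R_{01}=\ep(\ddot\sigma+n\dot\sigma+\alpha^2\sigma).
\]
The $m$ principal curvatures along the fiber equal $\nu(\log f_0)$, and
\[
r\,\nu(\log f_0)=\frac{s(1+a_2)+P}{\sqrt{1+s^2}}=-\frac\ep m(\dot\sigma+\sigma)+O(\ep^3).
\]
Minimality gives $r^2|A|^2=\frac nm\ep^2(\dot\sigma+\sigma)^2+O(\ep^4)$. Since $(1+s^2)r^2\Ric(\nu,\nu)=R_{11}+2sR_{01}+s^2R_{00}$, we get
\[
(1+s^2)r^2\big(|A|^2+\Ric(\nu,\nu)\big)=\kappa_*+\ep^2(\Lambda+2+\Gamma)+O(\ep^4).
\]
The profile curve of $\Sigma$ has length element $\sqrt{1+s^2}\,dr$. So for $\phi=\phi(t)$
\[
(1+s^2)r^2\Delta_\Sigma\phi=\ddot\phi+(n-2-\ep^2+\dot\theta)\dot\phi,\qquad\theta=\log\frac{W(\ep v)}{\sqrt{1+s^2}}=\ep^2\theta_2(t)+O(\ep^4),
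\]
with $\theta_2$ periodic. For $\phi=r^{1-\alpha}e^{\ep^2\psi(t)}$ this yields
\begin{equation}\label{jacobi}
(1+s^2)r^2\frac{\mathcal L\phi}\phi=\ep^2\big[\ddot\psi-(\alpha-1)\dot\theta_2+\Gamma+\Lambda+\alpha+1\big]+O(\ep^4).
\end{equation}
By \eqref{mean} there is a periodic $\psi$ for which the bracket equals $-1$.

Put $a(t,\ep)=e^{-\ep^2\psi}(1+s^2)^{-1/2}|_\Sigma$. For a periodic function $\beta_4(t)$ let
\[
U=\big(1-\chi(y/\ell)\big)\frac{\sin ky}k+\chi(y/\ell)\Big(a\,\frac{\sin kz}k+\ep\beta_4z^2\Big).
\]
For small $\ep$ we have $U_y>0$ in the interior of $I$, and $U$ vanishes exactly on $\Sigma$. Hence $\nabla u\ne0$. As $\Sigma$ is minimal, $Q=r\div Z/U$ is smooth. It is periodic, and even in $(z,\ep)$.

Along $\Sigma$, the level sets of $u$ move with normal speed $1/|\nabla u|=\phi$, so their mean curvature $\div Z$ has derivative $-\mathcal L\phi$. By \eqref{jacobi},
\[
Q|_\Sigma=-r^{\alpha+1}\mathcal L\phi=\ep^2+O(\ep^4).
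\]
At $\ep=0$, formula \eqref{div} gives
\begin{equation}\label{Q}
Q=G^{-1/2}\big(2\alpha^2-kh\cot ky-\alpha^2/G\big),\qquad G=1+(\alpha^2/k^2-1)\sin^2ky.
\end{equation}
Here $kh\cot ky\le\alpha^2$ because $k_0<k$, and $k<\alpha$. So $Q\ge cy^2$ at $\ep=0$, with $c>0$.

It remains to remove the $\ep z$ term of $Q$. To first order in $\ep$ and lowest order in $z$, the term $\ep\beta_4z^2$ changes $Z_0$ by $\ep(\dot\beta_4-\alpha\beta_4)z^2$ and $Z_1$ by $-\ep\alpha(\dot\beta_4-\alpha\beta_4)z^3$. By \eqref{div} it adds
\[
(\partial_t+2\alpha-3\alpha)(\dot\beta_4-\alpha\beta_4)=(\partial_t-\alpha)^2\beta_4
\]
to the coefficient of $\ep z$. The operator $(\partial_t-\alpha)^2$ is invertible on periodic functions, so we can make that coefficient zero. Now $(*)$ gives $Q>0$.
\end{proof}

We next switch the perturbation off for $t\le0$. Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le0$, $\zeta=1$ for $t\ge3$, and $0\le\dot\zeta\le\frac12$. From now on replace $b$ by $\zeta(t)b$ and $w$ by $\zeta(t-3)w$. The two lemmas remain valid for $t\ge6$.

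\begin{lemma}\label{ricci}
One can choose $\ell$ and $j$ so that $(R_{ij})$ is positive definite on $\R\times I$ for all small $\ep>0$.
\end{lemma}

\begin{proof}
We have $w=\ep w_1+O(\ep^2)$, where
\[
w_1=\zeta(t-3)\chi(y/\ell)\big(\partial_\ep\beta_1(t,0)y+\beta_3y^3\big).
\]
Thus $\dot w_1$ and $\partial_y\dot w_1$ are bounded independently of $\ell$ and $j$. Put $q=1+(jW)'/W$. By \eqref{Rij}, \eqref{aP} and \eqref{R0}, $R_{11}\ge\kappa_*-O(\ep)$ and
\[
R_{00}=\ep^2\Big(1+(\zeta+\dot\zeta)(q-1)-\frac nm\dot w_1^2\Big)+O(\ep^3),\qquad R_{01}=-\ep\Big(\partial_y\dot w_1-\frac nmh\dot w_1\Big)+O(\ep^2).
\]
Hence, with $C_1$ independent of $\ell$ and $j$,
\[
R_{00}-\frac{R_{01}^2}{R_{11}}\ge\ep^2\big[1+(\zeta+\dot\zeta)(q-1)-C_1\mathbf 1_{\{t\ge3,\ |y|\le\ell\}}\big]-O(\ep^3).
\]
For small $\ell$ there is a smooth even $q\ge\frac12$ with $q\ge C_1+1$ on $[-\ell,\ell]$, $q=1$ near $\partial I$, and $\int_I(q-1)W=0$. It arises from $j=W^{-1}\int_0^y(q-1)W$, which is odd and vanishes near $\partial I$. Since $0\le\zeta+\dot\zeta\le\frac32$, the bracket is then at least $\frac14$.
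\end{proof}

\begin{theorem}\label{example}
Let $n\ge3$ and $\Lambda>0$. For every sufficiently small $\delta>0$ there is a complete smooth metric on $\R^{n+1}$ with $\Ric\ge0$ such that
\begin{enumerate}
\item $C^{-1}R^{n+1-\delta}\le\Vol(B_R)\le CR^{n+1-\delta}$ for $R\ge1$;
\item \eqref{NR} holds for large $r$ with $\kappa'=\kappa_*+\Lambda\delta$;
\item there is a smooth non-compact area-minimizing hypersurface.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Closing the fibers.} Let $f_1=k^{-1}r\cos ky$. Where $w=b=0$, this warping function gives the cone over the round $n$-sphere of radius $1/k$. Its Ricci tensor is $m(k^2-1)r^{-2}(g-dr^2)$, and $m(k^2-1)>\kappa_*+(\Lambda+1)\delta$ for small $\delta$. For $f_1$, formula \eqref{Q} holds with $kh\cot ky$ replaced by $mk^2$, and its value on $\partial I$ is $G^{-1/2}n(\alpha-k^2)>0$. So there is a neighborhood $I'$ of $\partial I$ on which $w=b=0$ and on which $u\div Z>0$ for $f_1$ as well.

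Let $\vartheta$ be smooth and concave, with $\vartheta(x)=x$ for $x\le\frac12$ and $\vartheta(x)=1$ for $x\ge2$. We use the warping function
\[
f=f_0\,\vartheta(f_1/f_0)\le\min(f_0,f_1).
\]
It is a concave, non-decreasing, $1$-homogeneous function of $(f_0,f_1)$. The weights $\pi_i=\partial\log f/\partial\log f_i$ are non-negative with sum $1$, and
\[
\nabla\log f=\sum\pi_i\nabla\log f_i,\qquad\frac{\Hess_Bf}f\le\sum\pi_i\frac{\Hess_Bf_i}{f_i},\qquad f^{-2}\ge\sum\pi_if_i^{-2}.
\]
So in orthonormal frames each block in \eqref{blocks} is at least the corresponding convex combination of the blocks for $f_0$ and $f_1$. Also, $\div Z$ is the convex combination of the two divergences.

Choose $c_0$ so small that, for $r\ge1$, we have $f_1\ge2f_0$ when $y\notin I'$, and the fiber Ricci curvature for $f_0$ is at least $m(k^2-1)r^{-2}$. This is possible because $m\ge2$. Then $\Ric\ge0$ for $r\ge1$. For $t\ge6$ the non-radial Ricci curvature is at least $(\kappa_*+(\Lambda+1)\delta)r^{-2}$, and $u\div Z>0$ where $u\ne0$.

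For $r\le1$ the base is part of a flat sector of angle $\pi/k<\pi$. There $f$ agrees with the function $\tilde f$ obtained by taking $w=b=0$ for all $r$. By Lemma \ref{ricci} for $t\le0$ and homogeneity of $f_0$ and $f_1$, the function $\tilde f$ is concave on the whole sector. It is non-negative and at most the distance to the boundary, since $|\nabla f_1|\le1$. Its supporting affine functions therefore have slope at most $1$. So $|\nabla\tilde f|\le1$, and \eqref{blocks} gives $\Ric\ge0$ for $r\le1$.

Near the axis $y\in\partial I$, and for all sufficiently small $r$, we have $f=f_1$. The metric is thus smooth across the axis and is a round cone near $r=0$. As in \cite[\S3]{DJX}, replace the tip by a smooth cap $d\rho^2+\lambda(\rho)^2g_{S^n}$ with $\lambda$ concave. This gives a complete metric on $\R^{n+1}$ with $\Ric\ge0$. Outside the cap, the distance from its center $p$ is $r$ minus a constant, which proves (2). Since $f\le f_0$, with equality for $r\ge1$ and $y\notin I'$, (1) follows.

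\emph{The hypersurface.} We use $Z$ as a sub-calibration, in the manner of \cite{DP}. Fix $a_0>\max_{t=6}|u|$ and let $F_\pm=\{t>6,\ \pm u>a_0\}$. For large $R$, minimize the perimeter $\mathcal P$ in $B_{R+1}$ among sets that agree with $\{u>0\}$ outside $B_R$. Let $E_R$ be the minimizer of largest volume. It is unique, since a union of minimizers is a minimizer, and so it is $O(n)$-invariant.

The outer normal of $F_+$ is $-Z$. The divergence theorem and submodularity of the perimeter give
\[
\int_{F_+\setminus E_R}\div Z\le\mathcal P(F_+\cap E_R)-\mathcal P(F_+)\le\mathcal P(E_R)-\mathcal P(F_+\cup E_R)\le0.
\]
Hence $F_+\subset E_R$ up to a null set, and in the same way $E_R$ misses $F_-$. A subsequence of $E_R$ converges to an $O(n)$-invariant perimeter minimizer $E$ with the same two properties. The complement of each $B_R$ is connected and meets both $F_+$ and $F_-$, so $\partial E$ is unbounded.

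The singular set of $\partial E$ is invariant and has dimension at most $n-7$, so it lies on the axis. A tangent cone there is an $O(n)$-invariant minimizing cone in $\R^{n+1}$, hence a hyperplane. Thus $\partial E$ is smooth.
\end{proof}

By \eqref{area} this hypersurface has at most Euclidean volume growth. So C2) and C3) cannot both be deleted from \cite[Theorem 5.5]{DJX} either.

\section{Manifolds with almost conical volume growth}

We return to a general $N$ with $\Ric\ge0$. In this section we assume that, for some $\delta\in(0,1)$,
\begin{equation}\label{almost}
\Vol(B_8)\ge(1-\delta)2^{n+1}V,\qquad V:=\Vol(B_4).
\end{equation}
No lower bound for $V$ is assumed. By Laplacian comparison, $\omega=(n+1)\Vol-\Delta(r^2/2)$ is a non-negative Radon measure. Off the cut locus its density is $n-r\Delta r$. The first lemma follows Cheeger and Colding \cite[\S4]{CC}.

\begin{lemma}\label{cone}
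With $C=C(n)$ we have $\omega(B_4)\le C\delta V$ and
\[
4^{-n-1}V\le s^{-n-1}\Vol(B_s)\le(1+C\delta s^{-n-1})V\qquad(0<s\le4).
\]
Moreover, there is a smooth function $u$ on $B_4$ with
\[
\int_{B_2}\big(|\nabla u-r\nabla r|+|\Hess u-g|\big)\le C\delta^{1/4}V.
\]
\end{lemma}

\begin{proof}
Let $\Theta(s)=s^{-n-1}\Vol(B_s)$. Testing $\omega$ with radial functions gives $\omega(B_s)=-s^{n+2}\Theta'(s)$ for almost every $s$. Integrating $\Theta'$ over $[4,8]$, and then over $[s,4]$, proves the first two assertions.

Solve $\Delta u=n+1$ in $B_4$ with $h=r^2/2-u\in W_0^{1,2}(B_4)$. Then $-\Delta h=\omega$, so $h\ge0$. For $q\in\partial B_8$, the function $F=\operatorname{dist}(q,\cdot)^{-n}$ satisfies $\Delta F\ge c(n)>0$ weakly on $B_4$. Comparison with a multiple of $F$ gives $u\ge-C$, so $h\le C$. Therefore, with integrals over $B_4$,
\[
\int|\nabla h|^2\le C\omega(B_4)\le C\delta V,\qquad c\int h\le-\int\langle\nabla h,\nabla F\rangle\le C\delta^{1/2}V.
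\]
It follows that $|\nabla u|^2-2u=|\nabla h|^2-2r\langle\nabla r,\nabla h\rangle+2h$ has $L^1$-norm at most $C\delta^{1/2}V$. By Bochner's formula,
\[
\tfrac12\Delta\big(|\nabla u|^2-2u\big)\ge|\Hess u-g|^2.
\]
By \cite[Theorem 6.33]{CC} there is a cut-off function, compactly supported in $B_4$ and equal to $1$ on $B_2$, whose Laplacian is bounded by $C(n)$. Testing with it gives $\int_{B_2}|\Hess u-g|^2\le C\delta^{1/2}V$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{radial}
Let $\beta=\min\{1,\Ric(\nabla r,\nabla r)^{1/2}\}$. For $0<\rho<1$,
\[
\int_{B_2\setminus B_{\rho/2}}\beta\le C(n,\rho)\,\delta^{1/4}V.
\]
\end{lemma}

\begin{proof}
Off the cut locus put $\Psi=r(n-r\Delta r)\ge0$. The Riccati inequality gives
\[
\partial_r\Psi\ge\tfrac1n(n-r\Delta r)^2+r^2\Ric(\nabla r,\nabla r).
\]
Since $\int_{B_2}\Psi\le2\omega(B_2)$, the part of $B_2$ where $\Psi>\delta^{1/2}$ has volume at most $C\delta^{1/2}V$. On each minimal geodesic from $p$, the integral of $r^2\Ric(\nabla r,\nabla r)$ over $\{\Psi\le\delta^{1/2}\}$ is at most $\delta^{1/2}$. On $[\rho/2,2]$ the polar Jacobian is at most $(4/\rho)^n$ times its value at $\rho/2$, and the integral of that value over all directions is at most $2(n+1)V/\rho$. Hence $\int_{B_2\setminus B_{\rho/2}}\beta^2\le C(n,\rho)\delta^{1/2}V$, which implies the claim.
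\end{proof}

\section{Non-existence without curvature decay}

We first show that a minimizer forces a definite loss of volume at each scale.

\begin{proposition}\label{drop}
Let $n\ge2$ and $\kappa'>\kappa_*$. There is $\delta=\delta(n,\kappa')\in(0,1)$ with the following property. If $\Ric\ge0$, \eqref{NR} holds on $B_R\setminus B_{\delta R}$, and an area-minimizing hypersurface $M$ meets $B_{\delta R}$, then
\[
\Vol(B_{2R})\le(1-\delta)2^{n+1}\Vol(B_R).
\]
\end{proposition}

\begin{proof}
Rescale so that $R=4$, and suppose that \eqref{almost} holds. We shall choose first $\rho<1/8$, then $t<\rho/4$, then $\delta\le t^{12}$, each sufficiently small. Constants $c_0,C_0$ depend only on $n,\kappa'$. Constants $C$ and $O$-terms may also depend on $\rho$.

By \eqref{area} and Lemma \ref{cone}, $c_0s^nV\le\mu(B_s)\le C_0s^nV$ for $\rho\le s\le4$. Fix a smooth function $\zeta(r)$ supported in $[\rho,1]$, with $0\le\zeta\le1$, $\zeta=1$ on $[2\rho,\frac12]$ and $|r\zeta'|\le C_0$. Put $d\bar\mu=r^{-n}d\mu$. Integration by parts and the area bounds give
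\begin{equation}\label{X}
X:=\int\zeta^2d\bar\mu\ge\Big(c_0\log\frac1\rho-C_0\Big)V,\qquad\int\big(|r\zeta'|+|r\zeta'|^2\big)d\bar\mu\le C_0V.
\end{equation}

\emph{Step 1. Good normal geodesics.} Let $M_0$ be the regular part of $M\cap\{3\rho/4\le r\le5/4\}$, and let
\[
G=\{x\in M_0:\ J(x,t)\ge\tfrac12,\ J(x,-t)\ge\tfrac12\}.
\]
Apply Lemma \ref{second} with $s=\pm t$ and with $\phi$ supported in $[0,2]$ and equal to $1$ on $[0,\frac54]$. It gives $\int_{M_0}(1-J(x,\pm t))\,d\mu\le Ct^2V$. Hence
\begin{equation}\label{good}
\mu(M_0\setminus G)+\int_{M_0}\sup_{|\tau|\le t}|J(x,\tau)-\mathbf 1_G(x)|\,d\mu\le Ct^2V.
\end{equation}
For $x\in G$ put
\[
e(x)=\int_{-t}^t\big(|\nabla u-r\nabla r|+|\Hess u-g|+\beta\big)(\gamma_x(\tau))\,d\tau.
\]
These segments lie in $B_2\setminus B_{\rho/2}$, and $J\ge\frac12$ on them. By \eqref{tube}, almost every one of them avoids the cut locus of $p$ at almost all times. Lemmas \ref{cone} and \ref{radial} give
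\begin{equation}\label{e}
\int_Ge\,d\mu\le C\delta^{1/4}V\le Ct^3V.
\end{equation}
Write $\varrho(\tau)=r(\gamma_x(\tau))$ and $a=\langle\nabla u,\nu\rangle(x)$. Let $\sigma(x)$ be the point of $[-1,1]$ nearest to $a/r(x)$. Since $(u\circ\gamma_x)''=\Hess u(\gamma_x',\gamma_x')$ and $|\varrho'|\le1$, we have
\begin{equation}\label{angle}
\int_{-t}^t|\varrho\varrho'-a-\tau|\,d\tau\le e,\qquad\int_{-t}^t|\varrho'-\sigma|\,d\tau\le C(e+t^2).
\end{equation}

\emph{Step 2. The normal geodesics are mostly non-radial.} Let $\psi=r^{-n}\zeta^2$ and $\eta(\tau)=(1-|\tau|/t)_+$. Test $\omega$ with $\eta(d)\psi(r)$ and use \eqref{tube}:
\[
\int_{M_0}\int_{-t}^t\Big[\eta\big((n+1)\psi(\varrho)+\varrho\psi'(\varrho)\big)+\eta'\psi(\varrho)\varrho\varrho'\Big]J\,d\tau\,d\mu=O(\delta)V.
\]
The bracket is $O(1/t)$. By \eqref{good}, replacing $J$ by $\mathbf 1_G$ costs $O(t^2)V$.

Fix $x\in G$, and write $r,\psi,\psi'$ for the values at $x$. The first term of the bracket has integral $t((n+1)\psi+r\psi')+O(t^2)$. For the second term we use
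\[
\psi(\varrho)\varrho\varrho'=\psi\,\varrho\varrho'+r\psi'\,(\varrho-r)\varrho'+O(t^2),
\]
together with the following consequences of \eqref{angle}:
\begin{align*}
\int_{-t}^t\eta'\varrho\varrho'\,d\tau&=-t+O(e/t),\\
\int_{-t}^t\eta'(\varrho-r)\varrho'\,d\tau&=-\frac{(\varrho(t)-r)^2+(\varrho(-t)-r)^2}{2t}=-t\sigma^2+O(e+t^2).
\end{align*}
Integrate over $G$, use \eqref{e}, and divide by $t$. The result is
\[
\int_G\big(n\psi+r\psi'(1-\sigma^2)\big)d\mu=O(t)V.
\]
The integrand equals $r^{-n}\big(n\sigma^2\zeta^2+2r\zeta\zeta'(1-\sigma^2)\big)$. So by \eqref{X}
\begin{equation}\label{tilt}
\int_G\sigma^2\zeta^2\,d\bar\mu\le(C_0+Ct)V.
\end{equation}

\emph{Step 3. The curvature term.} Since $\Ric\ge0$, the function $\xi\mapsto\Ric(\xi,\xi)^{1/2}$ is a seminorm. Splitting $\gamma_x'$ into its radial and non-radial parts, we obtain from \eqref{NR}
\[
\Ric(\gamma_x',\gamma_x')^{1/2}\ge\varrho^{-1}\sqrt{\kappa'(1-\varrho'^2)}-\Ric(\nabla r,\nabla r)^{1/2}.
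\]
Consequently
\[
\Ric(\gamma_x',\gamma_x')\ge\kappa'\varrho^{-2}(1-\varrho'^2)-C\beta.
\]
Where $\beta=1$, this holds simply because the right side is negative for large $C$.

Let $\phi=r^{1-n/2}\zeta$, $s=t/\max\phi$, and $T=s\phi(r(x))\le t$. By \eqref{angle}, for almost every $x\in G$
\[
\int_0^T(T-\tau)\Ric(\gamma_x',\gamma_x')\,d\tau\ge\frac{\kappa'(1-\sigma^2)T^2}{2r^2}-Ct(e+t^2).
\]
On $[0,\infty)$ the function $1-\exp(-y)$ is increasing, $1$-Lipschitz, and at least $y-y^2/2$. So by \eqref{HK} the same lower bound, with a larger $C$, holds for $1-J(x,T)$. Off $G$ we use $1-J\ge0$. Lemma \ref{second}, \eqref{e} and \eqref{X} now give, after division by $s^2/2$,
\[
\kappa'\int_G(1-\sigma^2)\zeta^2d\bar\mu\le\int\Big(\frac{2-n}2\zeta+r\zeta'\Big)^2d\bar\mu+CtV\le\kappa_*X+(C_0+Ct)V.
\]
With \eqref{good} and \eqref{tilt} we conclude that
\[
(\kappa'-\kappa_*)X\le(C_0+Ct)V.
\]
This contradicts \eqref{X} if $\rho$ is small in terms of $n,\kappa'$ and $t$ is so small that $Ct\le1$.
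\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $\kappa'>(n-2)^2/4$. There is $\delta=\delta(n,\kappa')>0$ with the following property. Let $N^{n+1}$ be complete and non-compact, with $\Ric\ge0$ and with \eqref{NR} for large $r$. If $N$ contains an area-minimizing hypersurface, then $\Vol(B_R)=O(R^{n+1-\delta})$ as $R\to\infty$. In particular, $N$ contains no area-minimizing hypersurface if it has Euclidean volume growth, or if it satisfies \eqref{growth}.
\end{theorem}

\begin{proof}
Proposition \ref{drop} applies for all large $R$. Iterate it and use $1-\delta\le2^{-\delta}$.
\end{proof}

\begin{remark}\label{currents}
The theorem also covers non-zero area-minimizing integral $n$-cycles in an oriented $N$. If $H^1(N;\mathbb Z)=0$, such a cycle is a sum of minimizing boundaries, by Poincar\'e duality and the decomposition theorem \cite[\S27]{S}. Otherwise $\pi_1(N)$ has an element of infinite order. Then $\lfloor R\rfloor$ disjoint lifts of $B_R$, up to null sets, fit into a ball of radius $CR$ in the universal cover, so $\Vol(B_R)=O(R^n)$. This is the packing argument of \cite{An2}.
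\end{remark}

We finish with stable hypersurfaces. The test function in (1) below is familiar from oscillation theory, see for instance \cite{BMR}. Part (2) contains \cite[Theorem 5.5]{DJX}.

\begin{theorem}\label{stable}
Let $M$ be a complete, connected, two-sided, stable minimal hypersurface immersed in a complete manifold $N^{n+1}$ with $\Ric\ge0$.
\begin{enumerate}
\item Suppose that $M$ is non-compact and that $\Ric\ge K(r)(g-dr^2)$ for $r\ge r_0$ off the cut locus, with $K$ positive and continuous. Then, for some $c>0$ and all large $R$,
\[
\Vol(M\cap B_{2R})\ge cR^2\exp\Big(2\int_{r_0}^R\sqrt K\Big).
\]
In particular, if $r^2K\ge\kappa_*+c'/\log r$ with $c'>0$, then $R^{-n}\Vol(M\cap B_R)\to\infty$.
\item If $N$ satisfies C2), C3) and \eqref{NR}, then $\Vol(M\cap B_R)\ge cR^{n+\delta}$ for some $c,\delta>0$ and all large $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that each $M\cap B_R$ has finite volume. Then $M$ is proper, because small intrinsic balls centered over a compact subset of $N$ have volume bounded below. Let $\mu$ be the volume measure of $M$.

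(1) Let $r|_M$ be differentiable at $x$, with $r(x)>r_0$, and let $\xi$ be the final unit velocity of a minimal geodesic from $p$ to $x$. The function $r$ has an upper support function at $x$ with gradient $\xi$, so $\nabla^Mr$ is the tangential part of $\xi$. By continuity along the geodesic,
\[
\Ric(\nu,\nu)\ge K(1-\langle\xi,\nu\rangle^2)=K|\nabla^Mr|^2.
\]
As $M$ is connected and unbounded, $c_1=\int_{\{r_0<r<r_1\}}K|\nabla^Mr|^2d\mu>0$ for some $r_1$. Let $\phi(r)$ equal $1$ on $[0,r_1]$, equal $\exp(-\int_{r_1}^r\sqrt K)$ on $[r_1,R]$, and decrease linearly to $0$ on $[R,2R]$. In the stability inequality $\int\Ric(\nu,\nu)\phi^2\le\int\phi'^2|\nabla^Mr|^2$, the left side dominates the right on $\{r_1\le r\le R\}$. Hence $c_1\le\phi(R)^2R^{-2}\mu(B_{2R})$.

(2) Let $\mathcal G$ be the Green function of $N$ with pole $p$. By Colding--Minicozzi \cite[Corollary 4.11]{CM}, see also \cite[\S4]{DJX}, conditions C1)--C3) imply that a constant multiple $b$ of $\mathcal G^{1/(1-n)}$ satisfies
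\[
b/r\to1,\qquad|\nabla b|\to1,\qquad|\Hess b^2-2g|\to0
\]
uniformly at infinity. Integrating the Hessian along minimal geodesics gives $|\nabla b-\xi|\to0$, with $\xi$ as above. Put $\sigma=\langle\nabla b,\nu\rangle$. By \eqref{NR} and C3), $b^2\Ric(\nu,\nu)\ge\kappa'-C|\sigma|-o(1)$.

Let $\zeta$ be a Lipschitz function of $\log b$ with compact support in $[t_0,\infty)$. Let $X,Y,S$ be the integrals of $\zeta^2,\zeta'^2,\sigma^2\zeta^2$ against $d\bar\mu=b^{-n}d\mu$. The first variation for the field $b^{1-n}\zeta^2\nabla b$ and the stability inequality for $b^{1-n/2}\zeta$ give
\[
nS\le o(1)X+C\sqrt{XY},\qquad\big(\kappa'-\kappa_*-o(1)\big)X\le C\big(\sqrt{SX}+\sqrt{XY}+Y\big),
\]
where $o(1)\to0$ as $t_0\to\infty$. So $X\le CY$ for all such $\zeta$, once $t_0$ is large.

For $F(T)=\bar\mu(\{t_0+1\le\log b\le T\})$ this yields $F(T)\le C'+C(F(T+1)-F(T))$. By C2) and the first inequality in \eqref{area}, $\mu(B_R)\ge cR^n$ for large $R$, so $F(T)\to\infty$. Hence $F(T+1)-F(T)\ge F(T)/(2C)$ for large $T$. It follows that $F(T+1)-F(T)\ge c\exp(\delta T)$ for some $c,\delta>0$, which is the claim.
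\end{proof}

\begin{remark}
For $n\ge3$, the constant $(n-2)^2/4$ in Theorem \ref{main} is optimal by \cite[Theorem 3.7]{DJX}. By Theorem \ref{example}, the best $\delta(n,\kappa')$ is $o(\kappa'-\kappa_*)$ as $\kappa'\downarrow\kappa_*$. In particular, no exponent below $n+1$ in \eqref{growth} works for all $\kappa'>\kappa_*$.
\end{remark}

\end{document}
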